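\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline u}
\newcommand{\uphi}{\underline\varphi}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Collapsing and Sobolev inequalities]{Collapsing and the optimal Sobolev inequalities for the linearized complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a K\"ahler metric in a fixed class whose volume density lies between two positive constants. We show that in dimension $n\ge 3$ such a metric can collapse at small scales. It can contain a flat ball of radius $r$ and volume at most $Cr^{2n}|\log r|^{-(n-2)\beta}$, for any prescribed $\beta<1$. Hence the critical Sobolev inequality and the critical estimate of Green's function fail for the linearized complex Monge-Amp\`ere operator, although they hold for the real one. The construction iterates a H\'enon map. For $n\geq 2$ we also show that the isoperimetric inequality fails under arbitrarily tight bounds on the density. As a consequence, for $n\ge3$ and $p<2n$, two-sided bounds on the density imply the embedding $W^{1,p}\subset L^q$ with a uniform constant exactly when $p\ge2$ and $q<\frac{2np}{2n-p}$.
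\end{abstract}

\subjclass[2020]{Primary: 32W20; Secondary: 32Q15, 35J70.}
\keywords{Complex Monge-Amp\`ere equation; linearized Monge-Amp\`ere equation; Sobolev inequality; collapsing; H\'enon map.}

\maketitle

\section{Introduction}

The theory of Caffarelli and Guti\'errez \cite{CG} shows that two-sided bounds on $\det D^2u$, for a convex function $u$ on $\R^n$, make the linearized Monge-Amp\`ere operator behave much like the Laplacian. A basic fact behind it is that a section of height $t$ has volume comparable to $t^{n/2}$. Accordingly, the operator satisfies a Sobolev inequality with the Euclidean exponent, as Tian and Wang \cite{TW} proved. This paper asks whether the same is true in the complex case.

Let $u$ be a smooth, strictly plurisubharmonic function on a domain in $\C^n$ with
\begin{equation}\label{pinch}
0<\lambda\le\det(u_{i\bar k})\le\Lambda .
\end{equation}
The linearized operator is $\cL_u=\det(u_{i\bar k})\,u^{i\bar k}\partial_i\partial_{\bar k}$. Up to a bounded factor it is the Laplacian of the K\"ahler metric $\omega_u=\ddb u$. We normalize lengths so that $|z|^2$ gives the Euclidean metric. On a compact connected K\"ahler manifold $(X,\omega_0)$ the corresponding class of metrics is
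\[
\cK(\lambda,\Lambda)=\{\omega=\omega_0+\ddb\varphi>0:\ \lambda\le\omega^n/\omega_0^n\le\Lambda\}.
\]
We study the inequality
\begin{equation}\label{sob}
\|v-\bar v\|_{L^q(X,\omega)}\le C\|\nabla v\|_{L^p(X,\omega)},
\end{equation}
where $\bar v$ is the mean of $v$, and its version without $\bar v$ for compactly supported functions on a domain. For $p<2n$ the Euclidean exponent is $p^*=\frac{2np}{2n-p}$.

Sobolev inequalities for $\cL_u$ were introduced by Wang and Zhou \cite{WZ}. On compact manifolds, Guo, Phong, Song and Sturm \cite{GPSS} proved \eqref{sob} for $p=2$ and every $q<2^*$, using only an integral bound on the density. The July 2023 version of \cite{WZ} also states the endpoint $q=2^*$ under \eqref{pinch}, together with a weak $L^{n/(n-1)}$ bound for Green's function. Its argument, however, sends a parameter to infinity in an estimate whose constant depends on that parameter. Zhang and Zhang \cite{ZZ} obtained an endpoint inequality with a logarithmic correction. Guo, Song and Sturm \cite{GSS} showed that the correction is needed if the density is only bounded from above; the densities in their example tend to zero on small sets.

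Under two-sided bounds much more of the real theory survives. Uniform H\"older estimates for the linearized equation on $\cK(\lambda,\Lambda)$ are now known, by Tian and Zheng \cite{TZ} and by the work of Chen, Cheng and Xu described there. In \cite{TZ} the Euclidean lower bound for volumes is obtained on average over the scales, but not at each scale. To our knowledge, the endpoint problem on $\cK(\lambda,\Lambda)$ has remained open.

We show that the answer is negative for $n\ge3$. For $r,\ell>0$ let
\[
Z(r,\ell)=\Big\{\zeta\in(\C/\sqrt{-1}\,\ell\Z)^{n-2}\times\C^2:\ \sum_{l\le n-2}(\re\zeta_l)^2+|\zeta_{n-1}|^2+|\zeta_n|^2<r^2\Big\},
\]
with its flat K\"ahler metric. It is the product of $n-2$ circles of length $\ell$ and a ball of radius $r$ in $\R^{n+2}$. A K\"ahler manifold \emph{contains} $Z(r,\ell)$ if it has an open subset holomorphically isometric to $Z(r,\ell)$.

\begin{theo}[Collapsing]\label{main1}
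Let $n\ge3$ and $0<\beta<1$. There are constants $0<\lambda<1<\Lambda$ and $C$, depending only on $n$ and $\beta$, for which the following hold.
\begin{itemize}
\item[(i)] There are smooth, strictly plurisubharmonic functions $u_m$ on $\C^n$, satisfying \eqref{pinch} and equal to $|z|^2$ outside the unit ball $B_1$, such that $(B_1,\omega_{u_m})$ contains $Z(r_m,\ell_m)$ with
\begin{equation}\label{rate}
r_m\to0,\qquad \ell_m\le Cr_m|\log r_m|^{-\beta}.
\end{equation}
\item[(ii)] Every compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$ carries metrics $\omega_m\in\cK(\lambda,\Lambda)$ which contain $Z(r_m,\ell_m)$, for some sequences satisfying \eqref{rate}.
\end{itemize}
The rate is essentially sharp: \textup{(i)} is false for every $\beta>1$.
\end{theo}

\begin{theo}[Failure of the endpoint estimates]\label{main2}
For the metrics of Theorem \ref{main1} put $D_m=|\log r_m|^{(n-2)\beta}$. With constants $c,C>0$ independent of $m$, the following hold for large $m$.
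\begin{itemize}
\item[(i)] Some geodesic ball of radius $r_m$ is flat and has volume at most $Cr_m^{2n}/D_m$.
\item[(ii)] If $1\le p<2n$ and $q=p^*$, the best constant in \eqref{sob} is at least $cD_m^{1/2n}$. The same is true for compactly supported functions on $(B_1,\omega_{u_m})$.
\item[(iii)] For a suitable pole, the Dirichlet Green's function of $\cL_{u_m}$ on $B_1$ has weak $L^{n/(n-1)}$ norm at least $cD_m^{1/n}$.
\end{itemize}
\end{theo}

Thus for the Monge-Amp\`ere operator the endpoint cases of \cite[Theorems 1.1(i) and 1.2]{WZ} fail, even for compactly supported perturbations of the flat metric. The subcritical cases are not affected.

Next we ask whether the exponent $p=2$ can be lowered. The case $p=1$ is the isoperimetric inequality.

\begin{theo}[Gradient exponents below two]\label{main3}
Let $(X,\omega_0)$ be a K\"ahler manifold of dimension $n\ge2$. Let $0<\lambda<1<\Lambda$, $K=\Lambda/\lambda$ and
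\[
1\le p<p_K:=1+\left(\frac{K^{1/4}-1}{K^{1/4}+1}\right)^2 .
\]
For every $v\in C_0^\infty(X)$ there are $\varphi_j,v_j\in C_0^\infty(X)$ such that $\omega_j=\omega_0+\ddb\varphi_j$ is K\"ahler,
\[
\lambda<\frac{\omega_j^n}{\omega_0^n}<\Lambda,\qquad \sup_X|v_j-v|\to0,\qquad \int_X|\nabla v_j|^p_{\omega_j}\,\omega_j^n\to0 .
\]
\end{theo}

In particular, for compact $X$ the Cheeger constant has no positive lower bound on $\cK(\lambda,\Lambda)$, however close $\lambda<1<\Lambda$ are to $1$. The first eigenvalue does have one, by \cite{GPSS}. The two constructions together determine the range of exponents.

\begin{theo}[The range of Sobolev inequalities]\label{main4}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n\ge3$, and let $1\le p<2n$, $1\le q<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $0<\lambda<1<\Lambda$, inequality \eqref{sob} holds on $\cK(\lambda,\Lambda)$ with a uniform constant.
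\item[(ii)] $p\ge2$ and $q<p^*$.
\end{itemize}
\end{theo}

The idea of Theorem \ref{main1} is to view $\C^n$ as the hypersurface $\{x_1\cdots x_{n-1}=a\}$, fibred over a plane with coordinates $(a,y)$. Suppose that in a small region of the plane, with coordinates $(\xi,\eta)$, the function $a$ is close to a multiple of $\xi^\kappa$. Above this region $\C^n$ resembles $\C\times\C^{n-1}/(\Z/\kappa)^{n-2}$, which has small volume ratio. Li \cite{Li}, Conlon and Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz} used degenerations of $\C^n$ to singular cones to construct Ricci-flat metrics. There the cone appears at infinity, since the Bishop--Gromov theorem forbids the volume ratio to drop on passing to smaller scales. Under \eqref{pinch} it can drop. One step of a H\'enon map doubles $\kappa$ at a bounded cost in the determinant, and we show that these costs do not accumulate.

\begin{rem}
On a domain, if the potential is not controlled, the endpoint inequality fails for a simpler reason. The Taub--NUT metric on $\C^2$ has the Euclidean volume form \cite{LeB} and cubic volume growth, so it violates the $L^4$ Sobolev inequality. But its rescaled potentials are unbounded, so this example says nothing about $\cK(\lambda,\Lambda)$. We do not decide whether the endpoint inequality holds on $\cK(\lambda,\Lambda)$ when $n=2$. We also do not claim that $p_K$ is optimal for fixed $K$.
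\end{rem}

In Section \ref{sec-henon} we construct a chain of analytic polyhedra from the H\'enon map. Section \ref{sec-sub} builds a subsolution adapted to this chain, and Section \ref{sec-sol} turns it into a smooth solution. Section \ref{sec-end} gives the sharpness of the rate and Theorem \ref{main2}. Theorems \ref{main3} and \ref{main4} are proved in Sections \ref{sec-lam} and \ref{sec-range}.

\section{Iteration of a H\'enon map}\label{sec-henon}

In Sections \ref{sec-henon}--\ref{sec-sol} we fix $n\ge3$ and $\beta\in(0,1)$, and put
\[
\nu=2^{1/\beta}>2,\qquad B=\frac{4\nu}{\nu-2},\qquad A=3B+4 .
\]
The number $\theta\in(0,1/8]$ will be small, depending only on $n$ and $\beta$. The constants $c_i,C_i,C$ also depend only on $n$ and $\beta$, and never on the integer $m\geq1$ below.

Consider the polynomial automorphisms of $\C^2$
\[
M(\xi,\eta)=(\theta\xi,\theta^A\eta),\qquad H(\xi,\eta)=(\theta(\xi^2+\eta),\theta\xi).
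\]
For $1\le i\le m$ let $N_i=\lceil\nu^{m-i}\rceil$. Let $T_0,\dots,T_J$ be the successive letters of the word
\[
HM^{N_1}HM^{N_2}\cdots HM^{N_m}.
\]
Then $\nu^{m-1}\le J\le C\nu^m$. For $0\le j\le J+1$ let $F_j=T_0\circ\cdots\circ T_{j-1}$, with $F_0$ the identity, and let $P_j$ be the first component of $F_j$. Put $\kappa_j=2^k$, where $k$ is the number of letters $H$ in $F_j$, and $\gamma_j=\theta^{\kappa_0+\cdots+\kappa_{j-1}}$. Note that $\kappa_{J+1}=2^m$.

\begin{lem}\label{henon}
The polynomial $P_j$ equals $\gamma_j\xi^{\kappa_j}$ plus terms of lower total degree. Moreover,
\begin{equation}\label{P-est}
2^{-\kappa_j}\le\frac{|P_j(\xi,\eta)|}{\gamma_j|\xi|^{\kappa_j}}\le2^{\kappa_j}\qquad\text{if }\ |\eta|\le2\le|\xi| .
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows by induction from $P_{j+1}=P_j\circ T_j$. For the second we may assume $j\ge1$ and write
\[
F_j=HM^{N_1}\cdots HM^{N_{k-1}}HM^s,\qquad 0\le s\le N_k .
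\]
In evaluating $F_j(\xi,\eta)$, let $(\xi^{(i)},\eta^{(i)})$ be the point to which the $i$-th letter $H$ from the left is applied. We claim that
\begin{equation}\label{cone}
|\eta^{(i)}|\le\tfrac12|\xi^{(i)}|^2,\qquad |\xi^{(i)}|\ge\theta^{B\nu^{m-i}} .
\end{equation}
For $i=k$ the point is $(\theta^s\xi,\theta^{As}\eta)$, and \eqref{cone} is clear. For $i<k$,
\[
\xi^{(i)}=\theta^{N_i+1}\big((\xi^{(i+1)})^2+\eta^{(i+1)}\big),\qquad \eta^{(i)}=\theta^{AN_i+1}\xi^{(i+1)} .
\]
Assume \eqref{cone} for $i+1$. Since $N_i+2\le4\nu^{m-i}$ and $4+2B/\nu=B$,
\[
|\xi^{(i)}|\ge\tfrac12\theta^{N_i+1}|\xi^{(i+1)}|^2\ge\theta^{N_i+2+2B\nu^{m-i-1}}\ge\theta^{B\nu^{m-i}} .
\]
Also $|\xi^{(i+1)}|\ge\theta^{BN_i}$, so
\[
\frac{|\eta^{(i)}|}{|\xi^{(i)}|^2}\le4\theta^{(A-2)N_i-1}|\xi^{(i+1)}|^{-3}\le4\theta^{2N_i-1}\le\tfrac12 .
\]
This proves the claim.

By \eqref{cone}, the first component of $H(\xi^{(i)},\eta^{(i)})$ is $\theta(\xi^{(i)})^2f_i$ with $\frac12\le|f_i|\le\frac32$. Hence $P_j=\gamma_j\xi^{\kappa_j}\prod_{i\le k}f_i^{2^{i-1}}$, which gives \eqref{P-est}.
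\end{proof}

Define $R_j,t_j>0$ by
\[
R_j^{n-1}=4^{\kappa_j}\gamma_j,\qquad t_j^n=\big(\kappa_j^{n-2}|\det DF_j|\big)^2 .
\]
We have $|\det DM|=\theta^{A+1}$ and $|\det DH|=\theta^2$. So $t_0=1$, and for small $\theta$,
\begin{equation}\label{ratios}
\theta^A\le\frac{t_{j+1}}{t_j}\le\theta^{2/n},\qquad \theta^{\kappa_j}\le\Big(\frac{R_{j+1}}{R_j}\Big)^{n-1}\le(4\theta)^{\kappa_j}.
\end{equation}

Write the points of $\C^n$ as $z=(x_1,\dots,x_{n-1},y)$, and define functions on $\C^n$ by
\[
(\xi_j,\eta_j)=F_j^{-1}(x_1\cdots x_{n-1},\,y),\qquad a_{j,l}=\frac1{\kappa_j}\log\frac{|x_l|}{R_j}\quad(1\le l\le n-1).
\]
Then $(\xi_j,\eta_j)=T_j(\xi_{j+1},\eta_{j+1})$ and
\begin{equation}\label{sum-a}
\sum_{l=1}^{n-1}a_{j,l}=\frac1{\kappa_j}\log\frac{|P_j(\xi_j,\eta_j)|}{4^{\kappa_j}\gamma_j}.
\end{equation}
By \eqref{P-est} and the maximum principle in $\xi$,
\begin{equation}\label{sum-neg}
\sum_{l=1}^{n-1}a_{j,l}\le0\qquad\text{where }|\xi_j|,|\eta_j|\le2 .
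\end{equation}

We shall use $\sigma_l=\kappa_j^{-1}\log(x_l/R_j)$ for $l\le n-2$, together with $\xi_j$ and $\eta_j$, as local coordinates. They define a holomorphic covering
\[
\pi_j:\C^n\to\{x_1\cdots x_{n-2}\ne0\},
\]
whose deck group translates each $\sigma_l$ by multiples of $2\pi\sqrt{-1}/\kappa_j$. We have $\re\sigma_l=a_{j,l}$, and
\[
dx_1\wedge\cdots\wedge dx_{n-1}\wedge dy=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_{n-2}}{x_{n-2}}\wedge d(x_1\cdots x_{n-1})\wedge dy .
\]
Therefore
\begin{equation}\label{jac}
|\det D\pi_j|^2=t_j^n .
\end{equation}

Finally, define plurisubharmonic functions
\begin{align*}
g_j&=\max\big\{\max_la_{j,l},\ \log|\xi_j|,\ \log|\eta_j|\big\}\qquad(0\le j\le J),\\
g_{J+1}&=\max\big\{\max_la_{J+1,l}-3,\ \log|\xi_{J+1}-4|,\ \log|\eta_{J+1}|\big\}.
\end{align*}
The last one is centred away from the zeros of $P_{J+1}$. The sets $S_j=\{g_j<0\}$ are bounded and open. We write $\bar S_j=\{g_j\le0\}$ and
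\[
L=1+(A+1)\log(1/\theta).
\]

\begin{lem}\label{nest}
If $\theta$ is small, then for $0\le j\le J$,
\[
g_j\le-1\ \text{ on }\{g_{j+1}\le1\},\qquad g_{j+1}\le L-1\ \text{ on }\bar S_j .
\]
Moreover, $|z|^2\le4n$ on $\bar S_0$, $|z|\ge1$ on $\partial S_0$, and $|z|^2\le\frac12$ on $\bar S_1$.
\end{lem}

\begin{proof}
On $\{g_{j+1}\le1\}$ we have $a_{j+1,l}\le4$ and $|\xi_{j+1}|,|\eta_{j+1}|\le7$. Hence $|\xi_j|,|\eta_j|\le56\theta$. By \eqref{ratios} and $\kappa_{j+1}\le2\kappa_j$, also $a_{j,l}\le8+\frac1{n-1}\log(4\theta)$. This gives the first inequality.

On $\bar S_j$, applying $T_j^{-1}$ gives $|\xi_{j+1}|,|\eta_{j+1}|\le\theta^{-A}$, and \eqref{ratios} gives $a_{j+1,l}\le\log(1/\theta)$. This gives the second inequality.

Finally,
\[
S_0=\{|x_l|<4^{1/(n-1)},\ |x_1\cdots x_{n-1}|<1,\ |y|<1\},
\]
while $|x_l|^{n-1}\le16\theta$ and $|y|\le\theta$ on $\bar S_1$.
\end{proof}

We now fix $\theta$ so that \eqref{ratios} and Lemma \ref{nest} hold and $L\theta^{2/n}<\frac12$.

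\section{Construction of a subsolution}\label{sec-sub}

For a continuous plurisubharmonic function $v$, we write $\det v\ge c$ if $(\ddb v)^n\ge c\,(\ddb|z|^2)^n$ as measures. This property is preserved by taking maxima and by adding continuous plurisubharmonic functions \cite{BT}. It implies that a $C^2$ function touching $v$ from above has complex Hessian determinant at least $c$ at the contact point \cite[Proposition 1.3]{EGZ}.

The next lemma gives a bound that is independent of the degree $\kappa_j$.

\begin{lem}\label{psi}
For $0\le j\le J$ there is a continuous plurisubharmonic function $\psi_j$ on $\C^n$ with $-\frac12\le\psi_j\le0$ on $\bar S_j$ and $\det\psi_j\ge c_0t_j^{-n}$ in $S_j$.
\end{lem}

\begin{proof}
We omit the index $j$. By Lemma \ref{henon},
\[
P(\xi,\eta)=\gamma\prod_{i=1}^\kappa(\xi-\tau_i(\eta)),
\]
and $|\tau_i(\eta)|<2$ for $|\eta|\le2$. Outside a finite set $\Sigma$ of values of $\eta$, the roots are locally holomorphic. Hence the continuous function
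\[
\rho(\xi,\eta)=\frac1\kappa\sum_{i=1}^\kappa|\xi-\tau_i(\eta)|
\]
is plurisubharmonic for $\eta\notin\Sigma$, and therefore everywhere. Put
\[
\Psi=\sum_{l=1}^{n-1}e^{a_l}+\rho(\xi,\eta)+|\eta|^2 .
\]
This function is continuous and plurisubharmonic, and $0\le\Psi\le n+3$ on $\bar S$.

The function $\Psi$ is smooth outside the closed null set $\{P=0\}\cup\{\eta\in\Sigma\}$. There, by the arithmetic-geometric mean inequality and \eqref{sum-a},
\[
\rho_{\xi\bar\xi}=\frac1{4\kappa}\sum_i|\xi-\tau_i|^{-1}\ge\frac14|P/\gamma|^{-1/\kappa}=\frac1{16}e^{-a_1-\cdots-a_{n-1}} .
\]
Drop the plurisubharmonic term $e^{a_{n-1}}$ from $\Psi$. In the coordinates $(\sigma,\xi,\eta)$ the complex Hessian of the remainder is block diagonal. It has the entries $\frac14e^{a_l}$ for $l\le n-2$, and a $2\times2$ block of determinant at least $\rho_{\xi\bar\xi}$. So its determinant is at least $4^{-n}e^{-a_{n-1}}$, which is at least $4^{-n}$ in $S$.

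By \eqref{jac}, $\det\Psi\ge4^{-n}t^{-n}$ in $S$ outside a null set, and hence in $S$ as measures. Take $\psi=(\Psi-n-3)/(2n+6)$.
\end{proof}

On $\{x_1\cdots x_{n-2}\ne0\}$ define
\[
Q=2\sum_{l\le n-2}a_{J+1,l}^2+|\xi_{J+1}-4|^2+|\eta_{J+1}|^2 .
\]
The complex Hessian of $Q\circ\pi_{J+1}$ is the identity matrix. Put
\[
\eps_0=\frac1{9n},\qquad W=\{Q\le\eps_0\}.
\]

Where $|\xi_{J+1}-4|\le1$ and $|\eta_{J+1}|\le1$, formulas \eqref{P-est} and \eqref{sum-a} give $|\sum_la_{J+1,l}|\le1$. On $\bar S_{J+1}$ it follows that $-3n\le a_{J+1,l}\le3$, so $Q$ is defined there. On $W$ we have $\sum_{l\le n-2}|a_{J+1,l}|\le\frac14$, and hence $a_{J+1,n-1}\le\frac54$. Consequently
\begin{equation}\label{Q}
Q\le20n^3\ \text{ on }\bar S_{J+1},\qquad g_{J+1}\le-1\ \text{ on }W .
\end{equation}

\begin{prop}\label{sub}
There is a continuous plurisubharmonic function $\uu$ on $\C^n$ such that
\begin{itemize}
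\item[(a)] $\det\uu\ge c_1$, where $0<c_1\le1$;
\item[(b)] $\uu=|z|^2-\frac12$ outside $S_0$;
\item[(c)] $\uu\le C_1t_j$ on $\bar S_j$ for $0\le j\le J$;
\item[(d)] $\uu=c_2t_JQ$ on $W$.
\end{itemize}
\end{prop}

\begin{proof}
Let $S_{-1}=\C^n$, and define $v_j$ on $\bar S_j$ by
\begin{align*}
v_{-1}&=4L(|z|^2-\tfrac12),\\
v_j&=t_j\big(\max\{g_{j+1},-1\}+1+\psi_j\big)\qquad(0\le j\le J),\\
v_{J+1}&=t_JQ/(50n^3).
\end{align*}
By Lemma \ref{psi} and \eqref{jac}, each $v_j$ has determinant bounded below in $S_j$ by a uniform positive constant. For $0\le j\le J$, Lemma \ref{nest} gives
\begin{equation}\label{v-est}
\begin{gathered}
v_j\le Lt_j\ \text{ on }\bar S_j,\qquad v_j\ge\tfrac12t_j\ \text{ on }\partial S_{j+1},\\
v_j\le0\ \text{ on }\{g_{j+1}\le-1\}.
\end{gathered}
\end{equation}

We claim that $v_j<v_{j-1}$ on $\partial S_j$ for $0\le j\le J+1$. For $j=0$ we have $v_0\le L<2L\le v_{-1}$. For $1\le j\le J$ the claim follows from $Lt_j<\frac12t_{j-1}$. For $j=J+1$ it follows from \eqref{Q}. Therefore
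\[
\uu(z)=\frac1{4L}\max\{v_j(z):\ -1\le j\le J+1,\ z\in S_j\}
\]
is locally a maximum of finitely many of the functions $v_j/4L$. This proves (a) and (b).

By Lemma \ref{nest} and \eqref{v-est}, $v_i\le0$ on $\bar S_j$ whenever $i\le j-2$. The remaining functions are bounded above on $\bar S_j$ by $Ct_j$, by \eqref{ratios} and \eqref{v-est}. This proves (c). By \eqref{Q}, every $v_i$ with $i\le J$ is nonpositive on $W$, which proves (d).
\end{proof}

\section{Proof of the collapsing theorem}\label{sec-sol}

We need the following known results on a flat torus $T$.
\begin{itemize}
\item[(Y)] Let $F(z,s)$ be smooth with $F_s\ge0$. Suppose that $e^{F(z,\psi(z))}$ has mean $1$ for some smooth $\psi$. Then $\det(I+\varphi_{i\bar k})=e^{F(z,\varphi)}$ has a smooth solution with $I+(\varphi_{i\bar k})>0$ \cite[Theorem 4]{Y}.
\item[(K)] Solutions of $\det(I+\varphi_{i\bar k})=f$ with $0\le f\le\Lambda$ have uniformly bounded H\"older seminorms. Continuous weak solutions are unique up to a constant \cite{K1,K2}.
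\item[(S)] Suppose that $w_s$ are smooth functions on a domain, with $I+((w_s)_{i\bar k})$ positive definite of determinant $1$. If $w_s\to0$ uniformly, then $w_s\to0$ in $C^2_{loc}$. This is a case of Savin's small perturbation theorem \cite{S}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main1}, parts \textup{(i)} and \textup{(ii)}]
Let $T=\C^n/(10n\Z)^{2n}$, and regard the ball $B_{5n}$ as a subset of $T$. The function $\uphi=\uu-|z|^2+\frac12$ is supported in $B_{2n}$, and we extend it by zero to $T$. Put $\lambda_0=c_1/2$. The constant $\Lambda_0>1$ will be chosen large, depending only on $n$ and $\beta$. We divide the proof into five steps.

\medskip
\emph{Step 1 (An obstacle problem).} We use a penalization, in the spirit of \cite{Be}. Given $\delta>0$, choose $h\in C^\infty(T)$ with $|h-\uphi|\le\delta/4$. Choose a smooth nondecreasing function $G$ equal to $\lambda_0$ on $(-\infty,-3\delta/4]$ and to $\Lambda_0$ on $[-\delta/4,\infty)$. By (Y), with $\psi-h$ constant, there is a smooth $\varphi=\varphi_\delta$ with
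\[
I+(\varphi_{i\bar k})>0,\qquad \det(I+\varphi_{i\bar k})=G(\varphi-h)\in[\lambda_0,\Lambda_0].
\]
At a minimum point of $\varphi-\uphi$ the determinant is at least $c_1>\lambda_0$, so $\varphi-h>-3\delta/4$ there. Hence
\begin{equation}\label{lower}
\varphi\ge\uphi-\delta\quad\text{on }T .
\end{equation}
By the choice of $G$ we also have
\begin{equation}\label{contact}
\det(I+\varphi_{i\bar k})=\Lambda_0\quad\text{on }\{\varphi\ge\uphi\}.
\end{equation}

Fix a nonnegative $b_0\in C_0^\infty(B_{3n})$ equal to $C_1+1$ on $B_{2n}$. Then $b_0\ge\uphi$. If $\Lambda_0$ is large, \eqref{contact} excludes a positive maximum of $\varphi-b_0$. Thus
\begin{equation}\label{upper0}
\varphi\le b_0\quad\text{on }T .
\end{equation}

On $B_{5n}$ write $u=|z|^2-\frac12+\varphi$. By \eqref{contact} and \eqref{jac} we have the following comparison principle.
\begin{itemize}
\item[$(*)$] Let $b$ be $C^2$, with $b\ge\uu\circ\pi_j$ and $(b_{i\bar k})\le\mu t_jI$, where $0<\mu<\Lambda_0^{1/n}$. Then $u\circ\pi_j-b$ has no positive interior maximum.
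\end{itemize}

\medskip
\emph{Step 2 (The upper bound at every scale).} Let $C_2=\theta^{-A}(C_1+4n+1)$. We claim that
\begin{equation}\label{upper}
u\le C_2t_j\quad\text{on }\bar S_j,\qquad0\le j\le J .
\end{equation}
For $j=0$ this follows from \eqref{upper0}. Assume it for some $j<J$.

Among the maximum points of $u$ on $\bar S_{j+1}$, choose a point $z_0$ with as many coordinates $x_l$ of modulus $R_{j+1}$ as possible. Suppose two of them, say $x_1$ and $x_2$, have smaller modulus. Vary these two subject to $|x_1|,|x_2|\le R_{j+1}$, keeping $x_1x_2$ and the other coordinates fixed. This traces out a holomorphic annulus, or two discs, inside $\bar S_{j+1}$. By the maximum principle, $u$ also attains its maximum on the boundary of this curve, contrary to the choice of $z_0$. The functions $g_j$ are symmetric in the $x_l$. So after relabelling we may assume $|x_l|=R_{j+1}$ at $z_0$ for all $l\le n-2$.

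Write $z_0=\pi_{j+1}(\zeta_0)$, and let $D$ be the closed ball of radius $1/n$ about $\zeta_0$. On $\pi_{j+1}(D)$ we have
\[
|\xi_{j+1}|,|\eta_{j+1}|\le2,\qquad \sum_{l\le n-2}|a_{j+1,l}|\le1 .
\]
By \eqref{sum-neg}, $a_{j+1,n-1}\le1$ there as well. Hence $g_{j+1}\le1$ on $\pi_{j+1}(D)$, and $\pi_{j+1}(D)\subset S_j$ by Lemma \ref{nest}. Consider
\[
b(\zeta)=C_2t_{j+1}+n^2C_2t_j|\zeta-\zeta_0|^2 .
\]
On $D$ we have $b\ge C_1t_j\ge\uu\circ\pi_{j+1}$. On $\partial D$ we have $b\ge C_2t_j\ge u\circ\pi_{j+1}$. If $\Lambda_0>(n^2C_2\theta^{-A})^n$, then $(*)$ gives $u(z_0)\le b(\zeta_0)=C_2t_{j+1}$. This proves \eqref{upper}. The condition on $\Lambda_0$ does not involve $j$ or $m$.

\medskip
\emph{Step 3 (Contact with the obstacle).} Since $W\subset S_J$, we have $u\le C_2t_J$ on $W$. Put
\[
b=t_J\big(c_2Q+C_3(Q-\eps_0/2)_+^3\big),\qquad C_3=C_2(2/\eps_0)^3 .
\]
Then $b\ge\uu$ on $W$ and $b\ge u$ on $\partial W$. On the preimage of $W$, the complex Hessian of $b\circ\pi_{J+1}$ is at most $Ct_{J+1}I$. We now fix $\Lambda_0$ so large that $(*)$ applies here too. As $W$ is compact, we get $u\le b$ on $W$. Together with \eqref{lower} and \eqref{upper0}, this gives
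\begin{equation}\label{close}
\uphi-\delta\le\varphi_\delta\le\uphi\quad\text{on }\ O:=\{Q<\eps_0/2\}\cup(T\setminus\overline{B}_{3n}).
\end{equation}

\medskip
\emph{Step 4 (Smoothing).} In this step $m$ is fixed. By \eqref{lower}, \eqref{upper0} and (K), a sequence of the $\varphi_\delta$ with $\delta\to0$ converges uniformly to a function $\varphi_0$. The Monge-Amp\`ere operator is continuous under uniform limits \cite{BT}. So $\varphi_0$ has a density $f$ with $\lambda_0\le f\le\Lambda_0$. By \eqref{close}, $\varphi_0=\uphi$ on $O$. Thus on $O$ the function $\varphi_0$ is smooth, defines a flat metric, and has locally constant density.

Let $f_s$, $s\to0$, be mollifications of $f$. They have mean $1$ and values in $[\lambda_0,\Lambda_0]$. On each compact subset of $O$ they equal $f$ for small $s$. By (Y) there are smooth solutions $\tilde\varphi_s$ with density $f_s$ and the same mean as $\varphi_0$. By (K), $\tilde\varphi_s\to\varphi_0$ uniformly. By (S), applied in flat coordinates, the convergence holds in $C^2_{loc}(O)$.

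Choose $\chi\in C_0^\infty(O)$ equal to $1$ near $\{Q\le\eps_0/4\}$ and near $T\setminus B_{4n}$. For small $s$, the smooth function
\[
\tilde\varphi=\tilde\varphi_s+\chi(\varphi_0-\tilde\varphi_s)
\]
defines a K\"ahler metric with density in $[\lambda_0/2,2\Lambda_0]$. It is supported in $B_{4n}$, so we may regard $|z|^2+\tilde\varphi$ as a function on $\C^n$.

On $\{Q<\eps_0/4\}$ its metric is $c_2t_J\ddb Q$. In the coordinates $\sqrt{c_2t_J}\,(\sigma,\xi_{J+1}-4,\eta_{J+1})$, this set contains $Z(r,\ell)$ with
\[
r=\sqrt{c_2t_J\eps_0/8},\qquad \ell=2\pi\,2^{-m}\sqrt{c_2t_J}.
\]
By \eqref{ratios}, $r\to0$ as $m\to\infty$, and $|\log r|\le CJ\le C\nu^m$. Hence
\[
\ell/r\le C2^{-m}=C\nu^{-\beta m}\le C|\log r|^{-\beta}.
\]
The functions $u_m(z)=|z|^2+(4n)^{-2}\tilde\varphi(4nz)$ therefore satisfy (i).

\medskip
\emph{Step 5 (Compact manifolds).} Near a point of $X$ choose coordinates in which $\omega_0=\ddb(|z|^2+f_0)$ with $f_0=O(|z|^3)$. Let $\chi\in C_0^\infty(B_2)$ equal $1$ near $\overline B_1$. For small $\rho$, the form
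\[
\omega'=\omega_0-\ddb\big(\chi(z/\rho)f_0\big)
\]
is K\"ahler, is Euclidean near $\overline B_\rho$, and satisfies $\frac12\le(\omega')^n/\omega_0^n\le2$. Put
\[
\omega_m=\omega'+\ddb\big(\rho^2u_m(z/\rho)-|z|^2\big),
\]
where the last term is extended by zero outside $B_\rho$. These metrics contain $Z(\rho r_m,\rho\ell_m)$. After discarding finitely many $m$, both (i) and (ii) hold with $\lambda=\lambda_0/4$ and $\Lambda=4\Lambda_0$.
\end{proof}

\section{Failure of the endpoint estimates}\label{sec-end}

The following proposition proves the last assertion of Theorem \ref{main1}.

\begin{prop}
Suppose that $\det(u_{i\bar k})\le\Lambda$ and that $(B_1,\omega_u)$ contains $Z(r,\ell)$, with $\ell\le r\le\frac12$. Then $r/\ell\le C(n,\Lambda)|\log r|$.
\end{prop}

\begin{proof}
The coordinates $z_i$ are holomorphic functions of $\zeta\in Z(r,\ell)$, bounded by $1$. They satisfy $|\det(\partial z/\partial\zeta)|^2=1/\det(u_{i\bar k})\ge1/\Lambda$. At $\zeta=0$, Cauchy's estimate gives $|\partial z_i/\partial\zeta_l|\le1/r$. The Fourier expansion in the periodic variable $\zeta_1$ gives
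\[
\Big|\frac{\partial z_i}{\partial\zeta_1}(0)\Big|\le\sum_{k\ne0}\frac{2\pi|k|}{\ell}e^{-2\pi|k|r/\ell}\le\frac Cre^{-r/\ell}.
\]
Hence $\Lambda^{-1/2}\le Cr^{-n}e^{-r/\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We omit the index $m$. On $Z=Z(r,\ell)$ let $d$ be the distance to the central torus, and let $z_0$ be a point of this torus. The volume of $Z$ is
\[
V=c_n\ell^{n-2}r^{n+2}\le Cr^{2n}/D .
\]
A path from $z_0$ that leaves $Z$ has length at least $r$. This proves (i).

Let $v$ be a smooth function of $d$, equal to $1$ for $d\le r/3$ and to $0$ for $d\ge r/2$, with $0\le v\le1$ and $|\nabla v|\le C/r$. Extend it by zero. Then
\[
\|v\|_{L^{p^*}}\ge cV^{1/p^*},\qquad \|\nabla v\|_{L^p}\le Cr^{-1}V^{1/p}.
\]
On $X$ we have $\bar v\to0$, so the same lower bound holds for $v-\bar v$. The quotient of the two norms is at least $crV^{-1/2n}\ge cD^{1/2n}$. This proves (ii).

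Let $G$ be the Dirichlet Green's function of $\cL_u$ on $B_1$ with pole $z_0$, and let $\mu$ be the Riemannian volume. On $Z'=\{d<r/2\}$, the function $w=r^2/4-d^2$ satisfies
\[
-\cL_uw=\tfrac{n+2}2\det(u_{i\bar k}),\qquad w=0\ \text{ on }\partial Z' .
\]
Since $G$ dominates the Green's function of $Z'$,
\[
\frac{r^2}4=w(z_0)\le C\int_{Z'}G\,d\mu\le CV^{1/n}\sup_{t>0}\ t\,\mu(\{G>t\})^{\frac{n-1}n}.
\]
This proves (iii).
\end{proof}

\section{Gradient exponents below two}\label{sec-lam}

In this section $n\ge2$. The method is relaxation and lamination, which is standard in the calculus of variations \cite{D}. It was used in \cite{AFS} to find sharp exponents for uniformly elliptic equations in the plane.

Call a positive Hermitian matrix $g$ \emph{admissible} if $\lambda<\det g<\Lambda$. For an admissible $g$, a real covector $\alpha$ and a bounded open set $U\subset\C^n$, put
\[
E(g,\alpha)=\inf\frac1{|U|}\int_U|\alpha+dw|^p_{g+(\phi_{i\bar k})}\,dz .
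\]
Here $dz$ is Lebesgue measure. The infimum is taken over all $\phi,w\in C_0^\infty(U)$ for which $g+(\phi_{i\bar k})$ is admissible everywhere.

The rescaling $(\phi,w)\mapsto(\rho^2\phi(z/\rho),\rho w(z/\rho))$ preserves the average. Any bounded open set can be filled, up to arbitrarily small measure, by finitely many disjoint rescaled translates of any other. So $E$ does not depend on $U$. It is homogeneous of degree $p$ in $\alpha$, and invariant under complex linear maps whose determinant has modulus $1$. Therefore
\[
E(g,\alpha)=\Psi(\det g)\,|\alpha|_g^p
\]
for some function $\Psi:(\lambda,\Lambda)\to[0,1]$.

\begin{lem}\label{convex}
The function $\Psi$ is convex, and the function $(t,s)\mapsto|s|^pt^{-p/2}\Psi(t)$ is convex on $(\lambda,\Lambda)\times\R$.
\end{lem}

\begin{proof}
Let $x_l=\re z_l$, and let $e_l$ be the matrix whose only nonzero entry is a $1$ in position $(l,l)$. We show that $E$ is convex along any segment
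\[
Y(\tau)=(g+\tau b\,e_l,\ \alpha+\tau s\,dx_l),\qquad \tau_-\le\tau\le\tau_+,
\]
whose matrices are admissible. Suppose that $\mu_+\tau_++\mu_-\tau_-=0$, where $\mu_\pm>0$ and $\mu_++\mu_-=1$.

Choose a smooth $1$-periodic function $h$ with mean zero and values in $[\tau_-,\tau_+]$, equal to $\tau_\pm$ on intervals of length at least $\mu_\pm-\eps$. Let $h_1,h_2$ be periodic with $h_1'=h$ and $h_2'=h_1$. Choose $\chi\in C_0^\infty(U)$, $0\le\chi\le1$, equal to $1$ on an open set of measure at least $(1-\eps)|U|$. Put
\[
\phi=4bN^{-2}\chi\,h_2(Nx_l),\qquad w=sN^{-1}\chi\,h_1(Nx_l).
\]
Then
\[
\big(g+(\phi_{i\bar k}),\ \alpha+dw\big)=Y\big(\chi h(Nx_l)\big)+O(N^{-1}).
\]
For large $N$ the matrices are admissible and lie in a fixed compact set. The left side equals $Y(\tau_\pm)$ exactly on open sets $U_\pm$ of measure at least $(\mu_\pm-3\eps)|U|$. Add almost minimizing pairs for $E(Y(\tau_\pm))$ supported in $U_\pm$, and let $\eps\to0$. We obtain
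\[
E(Y(0))\le\mu_+E(Y(\tau_+))+\mu_-E(Y(\tau_-)).
\]

For the first assertion take $l=2$ and the points $(\operatorname{diag}(1,t,1,\dots,1),dx_1)$. For the second take $l=1$ and the points $(\operatorname{diag}(t,1,\dots,1),s\,dx_1)$.
\end{proof}

\begin{lem}\label{zero}
If $1<p<p_K$, then $\Psi\equiv0$.
\end{lem}

\begin{proof}
Suppose that $\Psi(t_0)=0$ for some $t_0$. The second function in Lemma \ref{convex} then vanishes on the lines $\{t=t_0\}$ and $\{s=0\}$. By convexity it vanishes everywhere. So we may assume $\Psi>0$ and derive a contradiction.

The two convexity properties are linear in $\Psi$ and are preserved by $\Psi(t)\mapsto\Psi(ct)$. After averaging over $c$ near $1$ and slightly shrinking the interval, we may assume that $\Psi$ is smooth and that $p<p_K$ still holds.

Put $\Phi=(t^{-p/2}\Psi)^{-1/(p-1)}$, so that $|s|^p\Phi(t)^{1-p}$ is convex. Apply this convexity between the points $(t_1,\Phi(t_1))$ and $(t_2,\Phi(t_2))$. It shows that $\Phi$ is concave.

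Let $\sigma=\sqrt{p-1}\in(0,1)$ and $y=t\Phi'/\Phi-\frac12$. Then $t\Psi'/\Psi=\frac12-\sigma^2y$. Let a dot denote differentiation in $\log t$. The inequalities $\Phi''\le0$ and $\Psi''\ge0$ become
\[
-\dot y\ge y^2-\frac14,\qquad -\dot y\ge\frac1{4\sigma^2}-\sigma^2y^2 .
\]
The first right side is positive for $|y|\ge\frac1{2\sigma}$, and the second is positive for $|y|\le\frac1{2\sigma}$. Hence $y$ is strictly decreasing, and
\[
\log K\le2\int_0^{1/2\sigma}\frac{dy}{\frac1{4\sigma^2}-\sigma^2y^2}+2\int_{1/2\sigma}^\infty\frac{dy}{y^2-\frac14}=4\log\frac{1+\sigma}{1-\sigma}.
\]
This says that $p\ge p_K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
All perturbations will be supported in the relatively compact open set $\{dv\ne0\}$. By H\"older's inequality we may therefore assume $p>1$. Up to a null set, divide $\{dv\neq0\}$ into finitely many disjoint open pieces, each relatively compact in a coordinate chart. Fix $\eps>0$.

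Freeze $\omega_0$ and $dv$ at a point $z_0$ of one piece. After a linear change of coordinates the frozen data are $(I,\alpha)$, and $E(I,\alpha)=0$ by Lemma \ref{zero}. Take an almost minimizing pair and rescale it. For every sufficiently small coordinate ball $U$ centred at $z_0$, we obtain $\phi,w\in C_0^\infty(U)$ such that $\omega=\omega_0+\ddb\phi$ is K\"ahler and
\[
\lambda<\frac{\omega^n}{\omega_0^n}<\Lambda,\qquad|w|<\eps,\qquad\int_U|\nabla(v+w)|_\omega^p\,\omega^n<\eps\int_U\omega_0^n .
\]
Indeed, the rescaled Hessians stay in a fixed compact set of admissible matrices, so the errors caused by freezing tend to zero with the radius.

By Vitali's covering theorem, finitely many disjoint balls of this kind cover $\{dv\ne0\}$ up to a set of volume $\eps$. Add the corresponding perturbations. Outside the balls the metric is $\omega_0$ and the function is $v$. So the total energy is at most $C\eps$, with $C$ depending only on $v$, $p$ and $\omega_0$. Now let $\eps\to0$.
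\end{proof}

\section{The range of Sobolev inequalities}\label{sec-range}

\begin{proof}[Proof of Theorem \ref{main4}]
Assume (i). If $q\ge p^*$, then H\"older's inequality gives the inequality with exponent $p^*$, which contradicts Theorem \ref{main2}(ii). If $p<2$, choose $\Lambda/\lambda$ so large that $p<p_K$, and apply Theorem \ref{main3} to a nonconstant $v$. The right side of \eqref{sob} tends to zero, while the left side stays bounded below. This proves (ii).

Conversely, assume (ii). For each $N>2n$, inequality \eqref{sob} with exponents $2$ and $\frac{2N}{N-2}$ holds uniformly on $\cK(\lambda,\Lambda)$; see \cite{GPSS} or \cite[Corollary 1.1]{GSS}. Hence
\[
\|f\|_{L^{2N/(N-2)}}\le C\|\nabla f\|_{L^2}
\]
whenever $f$ vanishes on a set of at least half the volume.

Choose $N>2n$ with $q_1:=\frac{Np}{N-p}\ge q$, and put $k=\frac{p(N-2)}{2(N-p)}\ge1$. Let $v_0$ be a median of $v$ and let $w=(v-v_0)_\pm$. Applying the last inequality to $f=w^k$, and then H\"older's inequality, gives
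\[
\|w\|_{L^{q_1}}^k\le Ck\,\|w\|_{L^{q_1}}^{k-1}\|\nabla v\|_{L^p}.
\]
Thus $\|v-v_0\|_{L^{q_1}}\le C\|\nabla v\|_{L^p}$, which implies \eqref{sob}.
\end{proof}

\end{document}
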